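# Homomorphism Counts from Minor-Free Graphs Do Not Approximate Colourability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neuen and Seppelt (2026) showed that homomorphism counts from graphs of bounded vortex-free Hadwiger number do not determine graphs up to isomorphism. Kristjánsson, Moore, Neuen, Roberson, Seppelt, and Young (2026) extended this to all classes excluding a minor. We show that such counts do not even separate almost bipartite graphs from graphs without large independent sets. For every class $\mathcal F$ excluding a minor, every odd cycle $C$, and every $\varepsilon>0$, there are graphs $G$ and $H$, homomorphism indistinguishable over $\mathcal F$, such that $G$ maps homomorphically to $C$ and $\alpha(H)\le\varepsilon|V(H)|$. In general, $C$ cannot be replaced by a bipartite graph.

We also prove a converse. A class closed under topological minors admits such pairs if, and only if, it excludes a minor.

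## 1 Introduction

By a theorem of Lovász [12], the numbers $\hom(F,G)$ of homomorphisms from all graphs $F$ determine a graph $G$ up to isomorphism. Restricting $F$ gives natural relaxations of isomorphism. Graphs of treewidth at most $k$ yield the $k$-dimensional Weisfeiler–Leman equivalence (Dvořák [9]), and planar graphs yield quantum isomorphism (Mančinska and Roberson [13]). In general, $G$ and $H$ are *homomorphism indistinguishable* over a class $\mathcal F$, written $G\equiv_{\mathcal F}H$, if $\hom(F,G)=\hom(F,H)$ for all $F\in\mathcal F$.

This paper asks how different two graphs can be if they are homomorphism indistinguishable over a sparse class.

### 1.1 Weak Roberson Conjecture: From Non-Isomorphism to an Optimal Gap

Roberson [17] conjectured that $\equiv_{\mathcal F}$ differs from isomorphism whenever $\mathcal F$ excludes a minor. The main theorem of Neuen and Seppelt [14] confirms this for classes of bounded vortex-free Hadwiger number. The full conjecture was proved recently. Recall that the *Hadwiger number* of a graph is the order of its largest complete minor.

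**Theorem 1.1** (Kristjánsson, Moore, Neuen, Roberson, Seppelt, and Young [11]). *For every $k\ge0$, some two non-isomorphic graphs are homomorphism indistinguishable over the graphs of Hadwiger number at most $k$.*

The witnesses in [11, 14] are the two Cai–Fürer–Immerman (CFI) graphs [3] of a base graph, and they differ only above a single edge of that graph. This leaves open whether homomorphism counts from minor-free graphs approximate parameters such as the chromatic number or the independence number $\alpha$. Our main result shows that they do not. We write $G\to A$ if there is a homomorphism from $G$ to $A$.

**Theorem 1.2.** *For all $k\ge0$, $\ell\ge1$, and $\varepsilon>0$, there are graphs $G$ and $H$ that are homomorphism indistinguishable over the graphs of Hadwiger number at most $k$ and satisfy*
$$G\to C_{2\ell+1}\qquad\text{and}\qquad \alpha(H)\le\varepsilon|V(H)|.$$

In particular, $G$ is $3$-colourable while $H$ has chromatic number at least $1/\varepsilon$. The theorem is optimal in two respects. First, it covers the whole range of approximate homomorphism problems.

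**Corollary 1.3.** *Let $\mathcal F$ exclude a minor and contain all cycles. Let $A$ and $B$ be graphs, where $B$ has an edge. There are graphs $G\equiv_{\mathcal F}H$ with $G\to A$ and $H\not\to B$ if, and only if, $A$ is not bipartite.*

Second, it determines how well the vertex cover number $\operatorname{vc}$ is preserved. No class excluding a minor does better than the trees.

**Corollary 1.4.** *Let $\mathcal F$ exclude a minor and contain all trees. The supremum of $\operatorname{vc}(H)/\operatorname{vc}(G)$, over all $G\equiv_{\mathcal F}H$ with at least one edge, equals $2$.*

Gap results of this kind have been studied for bounded treewidth. Atserias and Dawar [1] proved a constant-factor gap for vertex cover, as well as the upper bound of $2$. Dawar and Molnár [6] showed that fixed-point logic with counting does not separate $3$-colourable graphs from graphs of large chromatic number. Related to the planar case, Ciardo and Mottet [5] constructed quantum $3$-colourable graphs of arbitrarily large chromatic number.

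### 1.2 The Role of Excluded Minors

Theorem 1.1 does not single out minors. Its conclusion also holds for classes of bounded degree [17] and for proper immersion-closed classes [10]. In contrast, the conclusion of Theorem 1.2 characterises the exclusion of a minor.

**Theorem 1.5.** *For a graph class $\mathcal F$ closed under topological minors, the following are equivalent:*

1. *$\mathcal F$ excludes a minor;*
2. *for all $\ell\ge1$ and $\varepsilon>0$, there are $G\equiv_{\mathcal F}H$ with $G\to C_{2\ell+1}$ and $\alpha(H)\le\varepsilon|V(H)|$;*
3. *there are $G\equiv_{\mathcal F}H$ such that $G\to C_{15}$ and $H$ is not $3$-colourable.*

### 1.3 Amplifying CFI Graphs

We use the analysis of CFI graphs in [11] as a black box. Theorem 1.2 then follows from an amplification theorem.

**Theorem 1.6.** *Let $\mathcal F$ be minor-closed. Suppose that the two CFI graphs of some connected graph with at least one edge are homomorphism indistinguishable over $\mathcal F$. Then, for all $\ell\ge1$ and $\varepsilon>0$, there are $G\equiv_{\mathcal F}H$ with $G\to C_{2\ell+1}$ and $\alpha(H)\le\varepsilon|V(H)|$.*

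The two CFI graphs encode a solvable and an unsolvable system of parity equations. We turn these systems into projection games on a long subdivision of the base graph, repeat the games in parallel, and convert them into graphs.

The conversion is adapted from OpenAI's proof [15] that large independent sets in $3$-colourable graphs are NP-hard to find. That proof uses layered games in the spirit of [8]. The circle-valued phases, the decoding by juntas, and the geometrically distributed coefficients in Section 3 all come from [15]. We make two changes of substance.

- Passing from one question to another has length zero in [15]. Here it has a positive length that is independent of the game. Hence every edge depends only on questions within a bounded distance.
- The distributional alignment lemma of [15] is replaced by a weaker statement about vectors in a Hilbert space, which has a short proof.

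We give the resulting argument in full. In Section 4, the bounded distance lets us match the homomorphisms $F\to G$ with the homomorphisms $F\to H$. Each coordinate of the repeated game is handled by its own minor of $F$.

The converse in Theorem 1.5 is proved in Section 5. Homomorphism counts from graphs of maximum degree $3$ yield an orthogonal transformation between $G$ and $H$. Multiplying it by the squared adjacency matrix makes it entrywise non-negative, and the product can be rounded to a map on vertices.

## 2 Preliminaries

Graphs are finite and simple unless stated otherwise, and $[n]=\{1,\dots,n\}$. We represent $C_{2\ell+1}$ on $\mathbb Z_{2\ell+1}$, with $i$ adjacent to $i+\ell$ and $i+\ell+1$.

### 2.1 CFI Graphs

Let $X$ be a connected graph with at least one edge, and fix $v_0\in V(X)$. Write $E(v)$ for the set of edges at $v$. For $b\in\{0,1\}$, let $\Sigma_b(v)$ be the set of vectors in $\mathbb F_2^{E(v)}$ whose entries sum to $b$ if $v=v_0$, and to $0$ otherwise.

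The *CFI graph* $X_b$ has the vertices $(v,z)$ with $z\in\Sigma_b(v)$. Two vertices $(u,z)$ and $(v,z')$ are adjacent if $uv\in E(X)$ and $z_{uv}=z'_{uv}$. We need Theorem 1.1 in the following form.

**Theorem 2.1** ([11, Theorem 1.3] with [17, Theorem 3.13]). *For every $k$, there is an $n\ge2$ such that the two CFI graphs of $K_n$ are homomorphism indistinguishable over the graphs of Hadwiger number at most $k$.*

### 2.2 Projection Games

A *projection game* $\mathcal G$ consists of

- a bipartite graph $Y$ with sides $U,V$ and at least one edge,
- a finite non-empty answer set $\Sigma(w)$ for every $w\in U\cup V$, and
- a map $\pi_{uv}\colon\Sigma(u)\to\Sigma(v)$ for every edge $uv$ with $u\in U$.

A *labelling* chooses an answer at every vertex. It *satisfies* $uv$ if $\pi_{uv}$ maps the answer at $u$ to the answer at $v$. The *value* of $\mathcal G$ is the largest fraction of edges satisfied by a labelling.

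The game $\mathcal G^N$ has sides $U^N$ and $V^N$. Its edges are the $N$-tuples of edges of $Y$, and its answers and maps are defined coordinatewise.

**Theorem 2.2** (Raz [16]). *If $\mathcal G$ has value less than $1$, then the value of $\mathcal G^N$ tends to $0$ as $N\to\infty$.*

### 2.3 Lipschitz Functions

Let $\mathbb T=\mathbb R/\mathbb Z$ with its usual distance. For a finite set $M$, the spaces $[0,1]^M$ and $\mathbb T^M$ carry the supremum metric and the uniform probability measure.

**Theorem 2.3** (Austin [2]; see [15, Section 2.2] for this form). *For all $L,\tau>0$, there is an integer $J(L,\tau)\ge1$ with the following property. For every finite $M$ and every $L$-Lipschitz function $f\colon[0,1]^M\to[-1,1]$, there is a function $g$ of at most $J(L,\tau)$ coordinates with $\|f-g\|_2<\tau$.*

The theorem applies to $\mathbb T^M$ via the quotient map. For $\xi\in M$, let $\mathbb E_\xi$ denote averaging over the coordinate $\xi$, and put $\operatorname{Inf}_\xi(f)=\|f-\mathbb E_\xi f\|_2$. Since $\mathrm{id}-\mathbb E_\xi$ is an orthogonal projection,
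$$|\operatorname{Inf}_\xi(f)-\operatorname{Inf}_\xi(g)|\le\|f-g\|_2.\tag{1}$$
The following consequence also appears in [15].

**Lemma 2.4.** *For $L>0$ and $0<\zeta\le1$, there are $\beta\in(0,\frac12]$ and $D\ge1$ such that the following hold for every $L$-Lipschitz function $f\colon\mathbb T^M\to[-1,1]$.*

- *(a) If $\mathbb Ef=0$ and $\|f\|_2^2\ge\zeta$, then $\operatorname{Inf}_\xi(f)\ge2\beta$ for some $\xi$.*
- *(b) At most $D$ coordinates $\xi$ satisfy $\operatorname{Inf}_\xi(f)\ge\beta$.*

*Proof.* Put $J=J(L,\sqrt\zeta/2)$, $\beta=\sqrt\zeta/(4J)$, and $D=J(L,\beta)$.

For (a), approximate $f$ to within $\sqrt\zeta/2$ by a function $g$ of a set $M'$ of at most $J$ coordinates. Then $\mathbb E_{M'}g$ is constant. The constant closest to $\mathbb E_{M'}f$ is its mean $0$, so $\|\mathbb E_{M'}f\|_2<\sqrt\zeta/2$. Telescoping gives
$$\sum_{\xi\in M'}\operatorname{Inf}_\xi(f)\ge\|f-\mathbb E_{M'}f\|_2>\sqrt\zeta/2=2\beta J.$$

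For (b), approximate $f$ with error less than $\beta$ by a function of at most $D$ coordinates, and apply (1). ∎

## 3 Phase Graphs

This section associates a weighted graph with every projection game. We show that its independent sets have small weight if the game has small value.

### 3.1 The Construction

Fix a game $\mathcal G$, a number $\gamma\in(0,\frac12)$, and integers $m,r,R\ge1$.

For a tuple $q\in(U\cup V)^r$, let $\Sigma(q)=\prod_i\Sigma(q_i)$. We say that $q$ *projects to* $q'$ if, for each $i$, either $q_i=q'_i$, or $q_i\in U$ and $q_iq'_i\in E(Y)$. In this case, the maps of the game and identity maps combine to a map $\pi_{qq'}\colon\Sigma(q)\to\Sigma(q')$.

A *point over $q$* is a pair $P=(q,x)$ with $x\in\mathbb T^{\Sigma(q)}$. We write $P+\frac12$ for the point obtained by adding $\frac12$ to all entries of $x$. There are two kinds of *steps*, and each may be taken in both directions.

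- An *inner step* joins $(q,x)$ and $(q,x')$. Its length is the distance between $x$ and $x'$.
- A *link* joins $(q',x)$ and $(q,x\circ\pi_{qq'})$, where $q$ projects to $q'$. Its length is $1/R$.

Let $\operatorname{dist}(P,P')\in[0,\infty]$ be the infimum of the total lengths of sequences of steps from $P$ to $P'$. Two points are *adjacent* if
$$\operatorname{dist}(P,P'+\tfrac12)<\gamma.$$
This relation is symmetric because $P\mapsto P+\frac12$ is an isometric involution. A set of points is *independent* if no two of its points, distinct or not, are adjacent. A *grid point* is a point whose entries are multiples of $1/R$. There are finitely many grid points.

Next, we define the weights. A *chain* is a sequence of $r$ edges $u_1v_1,\dots,u_rv_r$ of $Y$, with $u_i\in U$. It determines
$$q^j=(v_1,\dots,v_{j-1},u_j,\dots,u_r),\qquad M_j=\Sigma(q^j),\qquad \pi_{ij}=\pi_{q^iq^j}\qquad(1\le i\le j\le r+1).$$

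A *level vector* is an element $a\in\{0,\dots,m\}^r$. It is *full* if $a_j=m$ for some $j$. For $\theta=(\theta_1,\dots,\theta_r)$ with $\theta_j\in[0,1]^{M_j}$, put
$$x_a(\theta)=\sum_{j=1}^r\frac{a_j}m\,\theta_j\circ\pi_{1j}\ \bmod 1\quad\in\mathbb T^{M_1}.$$
Choose a chain and then $\theta$ uniformly at random. Let $\nu_a$ be the distribution of the grid point obtained from $(q^1,x_a(\theta))$ by rounding each entry down.

**Theorem 3.1.** *For all $\gamma\in(0,\frac12)$ and $\varepsilon\in(0,1)$, there are $m,r,R\ge1$ and $\sigma>0$ with the following property. For every projection game of value at most $\sigma$, some convex combination $\nu$ of the distributions $\nu_a$ with $a$ full satisfies $\nu(S)\le\varepsilon$ for every independent set $S$ of grid points.*

It is essential for Section 4 that $R$ does not depend on the game.

### 3.2 From Separated Sets to Disjoint Sets

The value of the game will control pairs of subsets of $[r]$ one of which lies entirely before the other. The following lemma extends this control to interleaved sets.

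**Lemma 3.2.** *For all $s,K\ge1$ and $\rho>0$, there are $r\ge K$ and $\rho'>0$ with the following property. Let $w_I$, for $I\subseteq[r]$ with $1\le|I|\le s$, be vectors of norm at most $1$ in a real Hilbert space. Suppose that $|\langle w_I,w_{I'}\rangle|\le\rho'$ whenever $\max I<\min I'$. Then there is a set $B\subseteq[r]$ of size $K$ such that $|\langle w_I,w_{I'}\rangle|\le\rho$ whenever $I,I'\subseteq B$ are disjoint.*

*Proof.* Otherwise, there is a counterexample with $\rho'=1/r$ for every $r\ge K$. Pass to a subsequence along which all inner products converge. The limit is a positive semidefinite kernel. Hence it is realised by vectors $w_I$ of norm at most $1$, indexed by the sets $I\subseteq\mathbb N$ with $1\le|I|\le s$. These vectors have two properties:

- $\langle w_I,w_{I'}\rangle=0$ whenever $\max I<\min I'$;
- every $K$-element set contains disjoint sets $I,I'$ with $|\langle w_I,w_{I'}\rangle|\ge\rho$.

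Fix a non-principal ultrafilter on $\mathbb N$, and take all limits along it. The unit ball is weakly compact, so for $n\le s$ the iterated weak limit
$$\bar w_n=\lim_{i_1}\cdots\lim_{i_n}w_{\{i_1,\dots,i_n\}}$$
exists. Only increasing tuples matter in such a limit.

For $Q\subseteq[K]$ and $i_1<\dots<i_K$, write $i(Q)=\{i_p\mid p\in Q\}$. If $Q,Q'\subseteq[K]$ are disjoint and have sizes between $1$ and $s$, then
$$\lim_{i_1}\cdots\lim_{i_K}\langle w_{i(Q)},w_{i(Q')}\rangle=\langle\bar w_{|Q|},\bar w_{|Q'|}\rangle.$$
Indeed, each variable occurs in at most one argument, and the inner product is weakly continuous in each argument separately.

The right-hand side depends only on $|Q|$ and $|Q'|$. Choosing sets of these sizes with $\max Q<\min Q'$ shows that it is $0$. So the iterated limit of the finite sum $\sum_{Q,Q'}|\langle w_{i(Q)},w_{i(Q')}\rangle|$ over all such disjoint pairs is $0$. But this sum is always at least $\rho$, a contradiction. ∎

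### 3.3 Independent Sets

*Proof of Theorem 3.1.* We choose the constants in the following order.

1. Put $L=2/\gamma$ and $\delta=\varepsilon/100$. Take $\beta$ and $D$ from Lemma 2.4 with $\zeta=\varepsilon/8$.
2. Put $m=\lceil L/\beta\rceil$, $\lambda=\delta/(2D)$, and $s=\lceil\lambda^{-m}/\delta^2\rceil$.
3. Put $\tau=\beta\sqrt\delta$, $R=\lceil L/\tau\rceil$, and $d=m^sJ(sL,\tau)$.
4. For an integer $K$, let $p_t=\lambda^{t-m}/(\delta K)$ for $t\in[m]$, and let $p_0=1-\sum_{t=1}^mp_t$. Fix $K$ so large that $p_0>0$ and $p_1\le\lambda p_0/s$.
5. Take $r$ and $\rho'$ from Lemma 3.2 with $\rho=\delta/(4^Kd)$, and put $\sigma=\rho'/d^2$.

Suppose that the conclusion fails for a game of value at most $\sigma$. By the minimax theorem, there is a random independent set $S$ of grid points such that
$$\mathbb E\,\nu_a(S)>\varepsilon\quad\text{for every full }a.\tag{2}$$
We sample $S$ independently of the chain and $\theta$.

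With $t_+=\max\{t,0\}$, define
$$h(P)=\Big(1-\frac{\operatorname{dist}(P,S)}\gamma\Big)_+-\Big(1-\frac{\operatorname{dist}(P+\frac12,S)}\gamma\Big)_+.$$
This function takes values in $[-1,1]$, is $L$-Lipschitz with respect to $\operatorname{dist}$, and satisfies $h(P+\frac12)=-h(P)$. Since $S$ is independent, $h=1$ on $S$.

Write $M=M_{r+1}$. For every level vector $a$, full or not, define the random function
$$f_a\colon\mathbb T^M\to[-1,1],\qquad f_a(y)=h\big(q^1,\ x_a(\theta)+y\circ\pi_{1,r+1}\big).$$
It is $L$-Lipschitz. It has mean $0$ because $f_a(y+\frac12)=-f_a(y)$. If $a'$ arises from $a$ by lowering one entry by $1$, then
$$\|f_a-f_{a'}\|_\infty\le L/m\le\beta.\tag{3}$$
Call $\xi\in M$ *influential for $a$* if $\operatorname{Inf}_\xi(f_a)\ge2\beta$.

Suppose that $a$ is full, and fix $j$ with $a_j=m$. For $y\in\mathbb T^M$, obtain $\theta^y$ from $\theta$ by replacing $\theta_j$ with the fractional part of $\theta_j+y\circ\pi_{j,r+1}$. For each fixed $y$, the vector $\theta^y$ is uniformly distributed, and
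$$f_a(y)=h\big(q^1,x_a(\theta^y)\big).\tag{4}$$

**Claim 3.3.** *If $a$ is full, then with probability at least $\varepsilon/8$ some $\xi$ is influential for $a$.*

*Proof of Claim.* If the rounding of $(q^1,x_a(\theta))$ lies in $S$, then $h(q^1,x_a(\theta))\ge1-L/R\ge\frac12$. By (2) and (4), it follows that $\mathbb E\|f_a\|_2^2\ge\varepsilon/4$. As $\|f_a\|_2\le1$, the event $\|f_a\|_2^2\ge\varepsilon/8$ has probability at least $\varepsilon/8$. Now apply Lemma 2.4(a). ◁

Next, we confine the influential coordinates to short lists. Call $a$ *admissible* if it is full and its support $\operatorname{supp}a$ has at most $s$ elements. For an admissible $a$ with support $I$ and $i=\min I$, put
$$g_a(\theta)=h\Big(q^i,\ \sum_{j\in I}\frac{a_j}m\,\theta_j\circ\pi_{ij}\bmod1\Big).$$
This is an $sL$-Lipschitz function of the variables $\theta_j(z)$ with $j\in I$ and $z\in M_j$. It is determined by $a$, $S$, and the tuples $q^j$ with $j\in I$.

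By Theorem 2.3, there is a function $\hat g_a$ of at most $J(sL,\tau)$ of these variables with $\|g_a-\hat g_a\|_2<\tau$. We choose $\hat g_a$ and its set of variables using only the data just listed. The point in the definition of $g_a$ is joined to $(q^1,x_a(\theta))$ by a link, and $L/R\le\tau$. Hence
$$\mathbb E_\theta\big(h(q^1,x_a(\theta))-\hat g_a(\theta)\big)^2\le4\tau^2.\tag{5}$$

For $I\subseteq[r]$ with $1\le|I|\le s$, let $\Lambda_I$ be the set of pairs $(j,z)$ such that $\theta_j(z)$ is a variable of $\hat g_a$ for some admissible $a$ with support $I$. Define the list
$$A_I=\{\pi_{j,r+1}(z)\mid(j,z)\in\Lambda_I\}\subseteq M.$$
Both sets have at most $d$ elements, and neither depends on $\theta$.

**Claim 3.4.** *If $a$ is admissible, then with probability at least $1-\delta$ every $\xi$ that is influential for $a$ lies in $A_{\operatorname{supp}a}$.*

*Proof of Claim.* The function $\hat f(y)=\hat g_a(\theta^y)$ depends only on the coordinates in $A_{\operatorname{supp}a}$. By (1), an influential coordinate outside this set forces $\|f_a-\hat f\|_2\ge2\beta$. By (4) and (5), we have $\mathbb E\|f_a-\hat f\|_2^2\le4\tau^2=4\beta^2\delta$. The claim follows from Markov's inequality. ◁

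**Claim 3.5.** *There is a fixed set $B\subseteq[r]$ of size $K$ such that, with probability at least $1-\delta$,*
$$A_I\cap A_{I'}=\emptyset\quad\text{for all disjoint }I,I'\subseteq B\text{ with }1\le|I|,|I'|\le s.\tag{6}$$

*Proof of Claim.* First let $I,I'\subseteq[r]$ satisfy $p=\max I<\min I'$. Condition on $S$ and on all edges of the chain except $u_pv_p$. The tuples $q^j$ with $j\in I$ have $p$-th entry $u_p$, and those with $j\in I'$ have $p$-th entry $v_p$. Thus $\Lambda_I$ is a function of $u_p$ alone, and $\Lambda_{I'}$ is a function of $v_p$ alone.

Take the $p$-th entries of the answers occurring in these two sets. This assigns at most $d$ answers to every vertex of $Y$. If $A_I\cap A_{I'}\ne\emptyset$, then $\pi_{u_pv_p}$ maps an answer assigned to $u_p$ to an answer assigned to $v_p$.

Number the assigned answers at each vertex from $1$ to $d$, padding arbitrarily. Choosing one number for $U$ and one for $V$ gives $d^2$ labellings. Each of them satisfies the uniformly random edge $u_pv_p$ with probability at most $\sigma$. Therefore $\Pr[A_I\cap A_{I'}\ne\emptyset]\le d^2\sigma$.

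Now let $w_I$ be $d^{-1/2}$ times the indicator of $\xi\in A_I$, viewed as a function of $S$, the chain, and $\xi$. With the inner product $\langle w,w'\rangle=\mathbb E\sum_{\xi\in M}ww'$, we have
$$\langle w_I,w_{I'}\rangle=\frac1d\,\mathbb E|A_I\cap A_{I'}|.$$
So $\|w_I\|\le1$, and $0\le\langle w_I,w_{I'}\rangle\le d^2\sigma=\rho'$ whenever $\max I<\min I'$. Take $B$ from Lemma 3.2. By a union bound, (6) fails with probability at most $4^Kd\rho=\delta$. ◁

We now choose $a$ at random, independently of everything else. Its entries outside $B$ are $0$. Its entries in $B$ are independent, and each equals $t$ with probability $p_t$.

The probability that $a$ is not full is $(1-p_m)^K\le e^{-1/\delta}\le\delta$. The expected size of its support is $\sum_{t=1}^m\lambda^{t-m}/\delta\le\lambda^{-m}/\delta\le\delta s$. Hence $a$ is admissible with probability at least $1-2\delta$.

Call $a$ *marked* if it is admissible and some $\xi\in A_{\operatorname{supp}a}$ is influential for $a$. By Claims 3.3 and 3.4,
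$$\Pr[a\text{ is marked}]\ge\varepsilon/8-3\delta.\tag{7}$$

**Claim 3.6.** *Fix $S$, the chain, and $\theta$ such that (6) holds. Then $a$ is marked with probability at most $\delta$.*

*Proof of Claim.* For each $\xi$ that lies in some list $A_I$ with $I\subseteq B$, fix one such set $I$ and call it $I(\xi)$.

For each marked vector $a$ supported in $B$, choose a witness $\xi$. By (6), the set $I(\xi)$ meets $\operatorname{supp}a$. Let $j=\min(I(\xi)\cap\operatorname{supp}a)$, and obtain $a'$ from $a$ by lowering $a_j$ by $1$. By (1) and (3), we have $\operatorname{Inf}_\xi(f_{a'})\ge\beta$.

We bound the total probability of the vectors $a$ that produce a given $a'$. By Lemma 2.4(b), there are at most $D$ possibilities for $\xi$. Given $a'$ and $\xi$, there are two cases.

- If $a_j\ge2$, then $\operatorname{supp}a=\operatorname{supp}a'$. So $j$, and hence $a$, is determined. Moreover, $\Pr[a]=\lambda\Pr[a']$.
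- If $a_j=1$, then there are at most $|I(\xi)|\le s$ possibilities for $j$. For each of them, $\Pr[a]=(p_1/p_0)\Pr[a']\le(\lambda/s)\Pr[a']$.

The total is at most $2D\lambda\Pr[a']=\delta\Pr[a']$. Summing over $a'$ proves the claim. ◁

By Claims 3.5 and 3.6, the vector $a$ is marked with probability at most $2\delta$. Together with (7), this gives $\varepsilon/8\le5\delta=\varepsilon/20$, a contradiction. ∎

## 4 Excluding Minors

We now prove Theorem 1.6 and derive its consequences. Throughout, $\mathcal F$ is minor-closed, and $X$ is a connected graph with at least one edge such that $X_0\equiv_{\mathcal F}X_1$. These assumptions enter through the following lemma.

**Lemma 4.1.** *Let $F\in\mathcal F$, and let $\varphi\colon V(F)\to V(X)$ map adjacent vertices to equal or adjacent vertices. Then there are vectors $z^w\in\Sigma_1(\varphi(w))$, for $w\in V(F)$, such that for every edge $ww'$ of $F$:*

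- *if $\varphi(w)=\varphi(w')$, then $z^w=z^{w'}$;*
- *otherwise, $z^w$ and $z^{w'}$ agree on the edge $\varphi(w)\varphi(w')$.*

*Proof.* Contract all edges of $F$ whose ends have the same image. This gives a graph $F'\in\mathcal F$ and a homomorphism $\varphi'\colon F'\to X$. It suffices to lift $\varphi'$ to a homomorphism $F'\to X_1$.

For any homomorphism $\psi\colon F'\to X$, the lifts of $\psi$ to $X_1$ are the solutions of a linear system over $\mathbb F_2$. Its lifts to $X_0$ are the solutions of the corresponding homogeneous system. So $\psi$ has a positive number of lifts to $X_0$, and it has either equally many lifts to $X_1$ or none. Since $\hom(F',X_0)=\hom(F',X_1)$, every $\psi$ lifts to $X_1$. ∎

### 4.1 Two Games on a Subdivision

Fix $\ell\ge1$ and $\varepsilon\in(0,1)$, and put $\gamma=1/(4\ell+2)$. Let $m,r,R,\sigma$ be given by Theorem 3.1 for $\gamma$ and $\varepsilon/2$.

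Obtain $Y$ from $X$ by replacing every edge by a path of length $2R+2$. This graph is bipartite. Let $U$ be the side containing $V(X)$, and let $V$ be the other side. For $b\in\{0,1\}$, define a game $\mathcal G_b$ on $Y$ as follows.

- A vertex $v\in V(X)$ has the answer set $\Sigma_b(v)$. Every other vertex $y$ has the answer set $\Sigma_b(y)=\mathbb F_2$.
- The edge from $v\in V(X)$ into the path replacing $e\in E(v)$ carries the map $z\mapsto z_e$. All other edges carry the identity.

The zero labelling satisfies all edges of $\mathcal G_0$. A labelling satisfying all edges of $\mathcal G_1$ would assign one bit to each edge of $X$, with odd sum at $v_0$ and even sum at all other vertices. This is impossible, since every bit occurs in two sums. By Theorem 2.2, we may fix $N$ such that $\mathcal G_1^N$ has value at most $\sigma$.

Apply the construction of Section 3.1 to both games $\mathcal G_b^N$, and call the resulting points *$b$-points*. The two constructions use the same tuples $q$. We regard them as elements of $V(Y)^n$, where $n=Nr$. A link moves each of the $n$ entries by at most one edge of $Y$.

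Theorem 3.1 yields a convex combination $\nu^1$ of the distributions $\nu_a$ for $\mathcal G_1^N$. Let $\nu^0$ be the combination with the same coefficients for $\mathcal G_0^N$.

Let $Z$ be twice the number of grid $1$-points. The graph $G_b$ has $\lfloor Z\nu^b(P)\rfloor$ numbered copies of each grid $b$-point $P$. Two copies are adjacent if their points are adjacent. We check in Lemma 4.3 that no loops arise.

### 4.2 Local Isomorphisms

For $v\in V(X)$, the *star* $\operatorname{St}(v)\subseteq V(Y)$ consists of $v$ and the inner vertices of the paths at $v$. It is the ball of radius $2R+1$ around $v$. For $y\in V(Y)$, fix a nearest vertex $c(y)\in V(X)$. Its distance from $y$ is at most $R+1$, so
$$\operatorname{St}(c(y))\text{ contains the ball of radius }R\text{ around }y.\tag{8}$$

A vector $z\in\Sigma_1(v)$ determines an answer $z[y]\in\Sigma_1(y)$ for every $y\in\operatorname{St}(v)$. Namely, $z[v]=z$, and $z[y]=z_e$ if $y$ is an inner vertex of the path replacing $e$. These answers satisfy all edges within the star. Adding $z[y]$ is a bijection $\Sigma_0(y)\to\Sigma_1(y)$. By linearity, these bijections commute with the maps on the edges within the star.

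Call two tuples $q,q'$ *close* if $q_i$ and $q'_i$ have distance at most $R$ in $Y$ for all $i\in[n]$. A *frame at $q$* is a tuple $\mathbf z=(z_1,\dots,z_n)$ with $z_i\in\Sigma_1(c(q_i))$. Frames exist at every tuple.

If $q'$ is close to $q$, then by (8) a frame $\mathbf z$ at $q$ gives a bijection
$$T_{\mathbf z}\colon\Sigma_0(q')\to\Sigma_1(q'),\qquad\xi\mapsto\xi+(z_1[q'_1],\dots,z_n[q'_n]).$$
It induces a bijection from the $0$-points over $q'$ to the $1$-points over $q'$, namely $T_{\mathbf z}(q',x)=(q',x\circ T_{\mathbf z}^{-1})$. This bijection preserves grid points.

**Lemma 4.2.** *Let $\mathbf z$ be a frame at $q$, and let $P$ be a $0$-point over $q$.*

- *(a) In both constructions, adjacent points lie over close tuples.*
- *(b) Let $P'$ be a $0$-point over a tuple close to $q$. Then $P$ and $P'$ are adjacent if, and only if, $T_{\mathbf z}P$ and $T_{\mathbf z}P'$ are adjacent.*
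- *(c) If $P$ is a grid point, then $\nu^0(P)=\nu^1(T_{\mathbf z}P)$.*

*Proof.* A sequence of steps of total length less than $\gamma$ contains fewer than $R$ links. If it starts over $q$, then it visits only tuples close to $q$. This proves (a).

On the tuples close to $q$, the bijections $T_{\mathbf z}$ commute with all projection maps. Hence, over these tuples, $T_{\mathbf z}$ and its inverse send steps to steps of the same length. They also commute with adding $\frac12$. This proves (b).

For (c), only chains with $q^1=q$ contribute to either side, and each chain has the same probability in both games. All tuples $q^j$ of such a chain are close to $q$. So $T_{\mathbf z}$ identifies the sets $M_j$ of the two games, compatibly with the maps $\pi_{ij}$. This identification preserves the uniform distribution of $\theta$, and it commutes with forming $x_a(\theta)$ and with rounding. Thus (c) holds for each $\nu_a$, and hence for the convex combinations. ∎

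**Lemma 4.3.** *The graphs $G_0$ and $G_1$ are loopless. Moreover, $G_0\to C_{2\ell+1}$ and $\alpha(G_1)\le\varepsilon|V(G_1)|$.*

*Proof.* For a $0$-point $P=(q,x)$, let $\psi(P)=x(0)\in\mathbb T$ be the entry at the zero answer. A link does not change $\psi$, and an inner step changes it by at most its length. So, if $P$ and $P'$ are adjacent, then $\psi(P)-\psi(P')$ has distance less than $\gamma$ from $\frac12$.

By the choice of $\gamma$, the number $(2\ell+1)(\psi(P)-\psi(P'))$ then lies in the interval $(\ell,\ell+1)$ modulo $2\ell+1$. Hence $P\mapsto\lfloor(2\ell+1)\psi(P)\rfloor$ maps adjacent points to adjacent vertices of $C_{2\ell+1}$. In particular, no $0$-point is adjacent to itself. By Lemma 4.2(b), the same holds for $1$-points.

The points underlying an independent set of $G_1$ therefore form an independent set of grid points. By the choice of $\nu^1$, this gives $\alpha(G_1)\le Z\varepsilon/2$. Rounding the multiplicities loses less than one vertex per grid point, so $|V(G_1)|\ge Z/2$. ∎

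### 4.3 Counting Homomorphisms

*Proof of Theorem 1.6.* By Lemma 4.3, it remains to show that $\hom(F,G_0)=\hom(F,G_1)$ for every $F\in\mathcal F$.

The *type* of a map $V(F)\to V(G_b)$ assigns to each $w\in V(F)$ the tuple $q(w)$ over which its image lies. We show that $G_0$ and $G_1$ admit equally many homomorphisms of each type. Fix a type. By Lemma 4.2(a), we may assume that $q(w)$ and $q(w')$ are close for every edge $ww'$, since otherwise both numbers are $0$.

Fix $i\in[n]$, and let $\varphi_i(w)=c(q(w)_i)$. For an edge $ww'$ of $F$, (8) gives
$$q(w')_i\in\operatorname{St}(\varphi_i(w))\cap\operatorname{St}(\varphi_i(w')).$$
So either $\varphi_i(w)=\varphi_i(w')$, or these two vertices are adjacent in $X$ and $q(w')_i$ is an inner vertex of the path between them. Thus Lemma 4.1 applies to $\varphi_i$. It yields vectors $z_i^w\in\Sigma_1(\varphi_i(w))$ such that, in both cases,
$$z_i^w[q(w')_i]=z_i^{w'}[q(w')_i].\tag{9}$$

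Do this for every $i\in[n]$. For each $w\in V(F)$, we obtain a frame $\mathbf z^w=(z^w_1,\dots,z^w_n)$ at $q(w)$. By Lemma 4.2(c), the map $T_{\mathbf z^w}$ induces a bijection $T_w$ from the vertices of $G_0$ over $q(w)$ to the vertices of $G_1$ over $q(w)$, keeping the number of each copy.

Let $ww'$ be an edge of $F$. By (9), the maps $T_{\mathbf z^w}$ and $T_{\mathbf z^{w'}}$ coincide on the points over $q(w')$. By Lemma 4.2(b), vertices $g$ over $q(w)$ and $g'$ over $q(w')$ are therefore adjacent in $G_0$ if, and only if, $T_wg$ and $T_{w'}g'$ are adjacent in $G_1$.

Hence applying $T_w$ to the image of each $w$ is a bijection between the homomorphisms $F\to G_0$ and $F\to G_1$ of the fixed type. ∎

*Proof of Theorem 1.2.* The graphs of Hadwiger number at most $k$ form a minor-closed class. Apply Theorems 2.1 and 1.6. ∎

*Proof of Corollary 1.3.* If $A$ contains an odd cycle $C_{2\ell+1}$, apply Theorem 1.2 with $\varepsilon<1/|V(B)|$. Then $G\to A$. Also $H\not\to B$, since the fibres of a homomorphism are independent sets.

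If $A$ is bipartite and $G\to A$, then no odd cycle maps to $G$. So no odd cycle maps to any $H\equiv_{\mathcal F}G$. Thus $H$ is bipartite and $H\to B$. ∎

*Proof of Corollary 1.4.* Graphs that are homomorphism indistinguishable over trees are equivalent in two-variable counting logic [9]. The vertex cover numbers of such graphs differ by a factor of at most $2$ [1].

Conversely, take $G\equiv_{\mathcal F}H$ from Theorem 1.2. They have the same number $n$ of vertices, because $K_1\in\mathcal F$. Averaging over the preimages of the minimum vertex covers of $C_{2\ell+1}$ gives $\operatorname{vc}(G)\le\frac{\ell+1}{2\ell+1}n$. On the other hand, $\operatorname{vc}(H)\ge(1-\varepsilon)n$. Let $\ell\to\infty$ and $\varepsilon\to0$. ∎

## 5 Beyond Excluding Minors

Let $\mathcal D_3$ be the class of graphs of maximum degree at most $3$. The relation $\equiv_{\mathcal D_3}$ is not isomorphism [17]. Nevertheless, the following theorem shows that it admits no gap as in Theorem 1.2.

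**Theorem 5.1.** *If $G\equiv_{\mathcal D_3}H$, then there is a map $f\colon V(H)\to V(G)$ such that, for every edge $yy'$ of $H$, the graph $G$ has a walk of length exactly $5$ from $f(y)$ to $f(y')$.*

*Proof of Theorem 1.5 (assuming Theorem 5.1).* Theorem 1.2 shows that (1) implies (2). Taking $\ell=7$ and $\varepsilon=\frac14$ shows that (2) implies (3).

Suppose that (1) fails. A minor of maximum degree at most $3$ is also a topological minor [7, Section 1.7], so $\mathcal D_3\subseteq\mathcal F$. Let $G\equiv_{\mathcal F}H$ and $G\to C_{15}$. Compose this homomorphism with the map from Theorem 5.1.

Each edge of $C_{15}$ changes the position in $\mathbb Z_{15}$ by $\pm7$. A walk of length $5$ therefore changes it by $\pm7$, $\pm21$, or $\pm35$. Modulo $15$, these are $\pm7$, $\pm6$, and $\pm5$. So the preimages of $\{0,\dots,4\}$, $\{5,\dots,9\}$, and $\{10,\dots,14\}$ are independent in $H$. Hence (3) fails. ∎

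The proof of Theorem 5.1 uses invariant theory, which Cai and Young [4] applied to characterise indistinguishability over graphs of bounded degree. A *closed network* over a tuple of symmetric tensors is formed by taking finitely many copies of them and pairing up all their indices. Its *value* is obtained by contracting all pairs.

**Theorem 5.2** (Young [18]). *Let $(T_1,\dots,T_p)$ and $(T'_1,\dots,T'_p)$ be tuples of real symmetric tensors on $\mathbb R^n$ with matching orders. If every closed network has the same value for both tuples, then a single orthogonal matrix transforms $T_i$ into $T'_i$ for all $i$.*

*Proof of Theorem 5.1.* Since $K_1\in\mathcal D_3$, the graphs have the same number of vertices. Let $A$ and $B$ be the adjacency matrices of $G$ and $H$. With $G$ we associate the vector $A\mathbf 1$, the matrix $A$, and the symmetric trilinear form
$$T_G(g_1,g_2,g_3)=\sum_{v\in V(G)}(Ag_1)(v)\,(Ag_2)(v)\,(Ag_3)(v).$$
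Define $B\mathbf 1$, $B$, and $T_H$ in the same way.

These three tensors count homomorphisms from an edge with one labelled end, an edge with two labelled ends, and a claw with three labelled leaves. A closed network identifies the labelled vertices in pairs. Its value is thus the number of homomorphisms from a multigraph of maximum degree at most $3$. A loop makes this number $0$ for both $G$ and $H$, and merging parallel edges does not change it.

So Theorem 5.2 applies. It gives an orthogonal matrix $O$ with
$$OA\mathbf 1=B\mathbf 1,\qquad OA=BO,\qquad T_H(Og_1,Og_2,Og_3)=T_G(g_1,g_2,g_3).$$

Put $W=B^2O=OA^2$, and write $e_x$ for the standard basis vector of a vertex $x$. The entries of $B$ are $0$ or $1$. Hence, for $y\in V(H)$ and $x\in V(G)$,
$$
\begin{aligned}
W(y,x)&=\sum_{v\in V(H)}B(v,y)^2\,(BOe_x)(v)=T_H(e_y,e_y,Oe_x)\\
&=T_G(O^{\top}e_y,O^{\top}e_y,e_x)=\sum_{v\in V(G)}(AO^{\top}e_y)(v)^2\,A(v,x)\ \ge\ 0.
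\end{aligned}
$$
Moreover,
$$W\mathbf 1=BOA\mathbf 1=B^2\mathbf 1\qquad\text{and}\qquad W^{\top}BW=A^5.$$

By the first identity, every non-isolated vertex $y$ of $H$ has a vertex $f(y)\in V(G)$ with $W(y,f(y))>0$. Map isolated vertices arbitrarily. For an edge $yy'$ of $H$, the second identity and the non-negativity of $W$ give
$$A^5(f(y),f(y'))\ge W(y,f(y))\,W(y',f(y'))>0.$$
So $G$ has the required walk. ∎

## 6 Conclusion

Homomorphism counts from a class excluding a minor cannot separate graphs that map to a long odd cycle from graphs of arbitrarily small independence ratio. Among classes closed under topological minors, this property characterises those that exclude a minor. We leave two questions open.

First, Theorem 1.5 does not extend as stated to classes that are only closed under subgraphs. For every graph $H$, the bipartite graph $H\times K_2$ and the disjoint union $H+H$ are homomorphism indistinguishable over all bipartite graphs. Is condition (2) of Theorem 1.5 equivalent, for subgraph-closed classes, to the exclusion of an odd minor?

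Second, our proof gives no useful bound on the number $n$ of vertices of $G$ and $H$. For a fixed class $\mathcal F$ excluding a minor, how fast can the chromatic number of $H$ grow with $n$ if $H\equiv_{\mathcal F}G$ for a $3$-colourable graph $G$?
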